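# Phase separation on varying surfaces: a short proof by integration along lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olbermann and Röger proved compactness and a lower bound for Modica–Mortola energies on the boundaries of strictly converging sets of finite perimeter. We give a short elementary proof. The energy bounds the curl of a weighted normal measure, which gives the lower bound. The primitive of that measure along coordinate lines is bounded in $BV_{\rm loc}(\mathbb R^n)$ and almost integer valued, which gives compactness. The argument needs neither the theory of $BV$ functions over currents nor a closure theorem for currents. We also deduce the theorem of Olbermann and Röger on two-phase membranes.

## 1. The theorem

### Setting

Let $n\ge2$. Let $W:\mathbb R\to[0,\infty)$ be continuous with $\{W=0\}=\{0,1\}$. Assume that $W(t)\ge c|t|^p$ for $|t|\ge T$, where $c>0$, $T>1$ and $p\ge2$. Put $k=\int_0^1\sqrt W$.

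For a set $E\subset\mathbb R^n$ of finite perimeter write
$$D\chi_E=\nu\mu,\qquad \mu=|D\chi_E|=\mathcal H^{n-1}\llcorner\partial_*E,\qquad S=[\![\partial_*E,*\nu,1]\!].$$
The corresponding objects for sets $E_j$ are $\nu_j,\mu_j,S_j$. We recall the notions used in [OR].

**Energy.** For smooth $f$ let $\nabla_\mu f=\nabla f-(\nu\cdot\nabla f)\nu$. A function $u$ lies in $H^{1,r}(S)$, with gradient $\nabla_\mu u$, if there are $f_m\in C_c^\infty(\mathbb R^n)$ with $f_m\to u$ and $\nabla_\mu f_m\to\nabla_\mu u$ in $L^r(\mu)$. We use Borel representatives. Since $\mu$ is finite, $H^{1,p}(S)\subset H^{1,2}(S)$. The energy is
$$I_\varepsilon(u,S)=\int\big(\varepsilon|\nabla_\mu u|^2+\varepsilon^{-1}W(u)\big)\,d\mu .$$

**Convergence.** The measure-function pairs $(\mu_j,u_j)$ converge strongly in $L^q$ to $(\mu,u)$ if
$$\int\psi(x,u_j)\,d\mu_j\to\int\psi(x,u)\,d\mu\qquad\text{for all }\psi\in C_c(\mathbb R^n\times\mathbb R),\tag{1}$$
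$$\lim_{R\to\infty}\ \sup_j\int_{\{|x|\ge R\}\cup\{|u_j|\ge R\}}|u_j|^q\,d\mu_j=0 .\tag{2}$$

**Phases.** For $u$ with values in $\{0,1\}$ let $A_u=S\llcorner\{u=1\}$. The subgraph current of $u$ is $\Sigma=\pm A_u\times[\![0,1]\!]$. By definition, $u\in BV(S)$ if $S\times\delta_0-\partial\Sigma$ has finite mass. We denote mass by $\mathbf M$.

If $A_u$ is an integral current, then $\|\partial A_u\|=\theta\,\mathcal H^{n-2}\llcorner J_u$ for a rectifiable set $J_u$ and an integer-valued $\theta\ge1$. This defines the *jump set* $J_u$ up to an $\mathcal H^{n-2}$-null set. In [OR] this rectifiable set is written as $\operatorname{supp}\partial A_u$. It cannot be read as the closed support, because the theorem would then be false (Section 6).

**Theorem 1.** *Let $E_j,E$ be sets of finite perimeter, $\varepsilon_j\to0$, $u_j\in H^{1,2}(S_j)$ and $I_j=I_{\varepsilon_j}(u_j,S_j)$. Assume that*
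$$D\chi_{E_j}\overset{*}{\rightharpoonup}D\chi_E,\qquad \mu_j\overset{*}{\rightharpoonup}\mu,\qquad \sup_j\big(\mu_j(\mathbb R^n)+I_j\big)<\infty. \tag{3}$$
*Then there are a subsequence and a Borel function $u:\mathbb R^n\to\{0,1\}$ with the following properties.*

* **(a)** *The convergence (1) holds, even for every bounded continuous $\psi$ that vanishes for large $|x|$.*
* **(b)** *If the measures $\mu_j$ are tight, then $(\mu_j,u_j)\to(\mu,u)$ strongly in $L^q$ for all $1\le q\le p$.*
* **(c)** *$2k\,\mathbf M(\partial A_u)\le\liminf_j I_j$, and $u\in BV(S)$.*
* **(d)** *$A_u$ is an integral current, and $2k\,\mathcal H^{n-2}(J_u)\le\liminf_j I_j$.*

Weak\* convergence is always tested against $C_c$.

**Theorem 1 contains [OR, Theorem 1].** There the energies are bounded and $\chi_{E_\varepsilon}\to\chi_E$ strictly in $BV$. Choose $\varepsilon_j\to0$ realizing the lower limit of the energies. Then $D\chi_{E_j}\overset{*}{\rightharpoonup}D\chi_E$ and $\mu_j(\mathbb R^n)\to\mu(\mathbb R^n)$. Any weak\* limit point of $(\mu_j)$ dominates $\mu$ and has mass at most $\mu(\mathbb R^n)$, so it equals $\mu$. Also,
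$$\limsup_j\mu_j(\{|x|\ge R\})=\mu(\mathbb R^n)-\liminf_j\mu_j(B_R)\le\mu(\{|x|\ge R\}).$$
Hence (3) holds and the $\mu_j$ are tight.

### Previous work and what is new

On a fixed Euclidean domain the result is due to Modica and Mortola [MM, Mo]. For varying surfaces it is due to Olbermann and Röger [OR]. Lledos, Marziani and Olbermann [LMO] use that theorem as a tool for a model with two coupled phase fields. The only proof I know of is the one in [OR]. It lifts the phase fields to graph currents in $\mathbb R^{n+1}$ and then uses:

1. the Federer–Fleming compactness theorem;
2. the closure theorem for generalized graphs [ADS, Theorem 4.3];
3. a structure lemma and a coarea formula for $BV$ functions over currents [ADS];
4. Reshetnyak's continuity theorem and Moser's product theorem for measure-function pairs;
5. the boundary rectifiability theorem.

The contribution of this note is a proof without items 1–4. Parts (a)–(c) use only measure theory and two basic facts about ordinary $BV$ functions, stated in Section 2. Item 5 appears only in the last step, to pass from (c) to (d). No result of [OR] or [ADS] is used.

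The statement is also slightly stronger. It includes the endpoint $q=p$, allows $H^{1,2}$ in place of $H^{1,p}$, needs no upper bound on $W$, and replaces strict convergence by the local condition (3).

The change of variable in Step 1 below is the classical one from [MM, Mo]. The idea of proving integrality of a limit through integer-valued $BV$ functions is familiar from proofs of the closure theorem; see [Wh, AK, DN]. Formula (6) is a coordinate form of the homotopy formula for currents, and we derive it directly.

## 2. Standard facts

**Compactness** [AFP, Theorem 3.23]. A sequence bounded in $BV_{\rm loc}(\mathbb R^n)$ has a subsequence converging in $L^1_{\rm loc}$.

**Sections** [AFP, Section 3.11]. Let $E$ have finite perimeter and write $x=(y,t)\in\mathbb R^{n-1}\times\mathbb R$. For almost every $y$, the derivative $\sigma^y$ of $\chi_E(y,\cdot)$ is a finite sum of terms $\pm\delta_s$ at distinct points $s$. Moreover,
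$$D_n\chi_E=dy\otimes\sigma^y,\qquad |D_n\chi_E|=dy\otimes|\sigma^y|.$$

**Boundary rectifiability** [Si1, Theorem 30.3], used only for (d). If an integer rectifiable current and its boundary have finite mass, then the boundary is integer rectifiable. A proof based on $BV$ functions is given in [DN].

For a vector measure $\tau=(\tau^1,\dots,\tau^n)$, let $\operatorname{curl}\tau$ be the $2$-vector valued distribution with components
$$(\operatorname{curl}\tau)_{il}=D_i\tau^l-D_l\tau^i .$$
We use Euclidean norms on multivectors.

Since derivatives commute, $\int(\nu^l\partial_ig-\nu^i\partial_lg)\,d\mu=0$ for $g\in C_c^\infty$, and hence for $g\in C^1_c$. Taking $g=f\varphi$ with $\varphi$ a test function gives
$$\operatorname{curl}(fD\chi_E)=(\nabla f\wedge\nu)\,\mu=(\nabla_\mu f\wedge\nu)\,\mu\qquad\text{for }f\in C^1(\mathbb R^n).\tag{4}$$

## 3. Weights close to 0 and 1 cannot mix

The main point of the theorem is that the two phases do not mix in the limit. The following lemma proves this.

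**Lemma 2.** *Let $E_j,E$ have finite perimeter, let $v_j,u:\mathbb R^n\to[0,1]$ be Borel, and put $\tau_j=v_jD\chi_{E_j}$. Suppose that*
$$\tau_j\overset{*}{\rightharpoonup}uD\chi_E,\qquad \mu_j(\mathbb R^n)+|\operatorname{curl}\tau_j|(\mathbb R^n)\le C,\qquad \int\operatorname{dist}(v_j,\mathbb Z)\,d\mu_j\to0 .$$
*Then $u\in\{0,1\}$ $\mu$-almost everywhere.*

*Proof.* Let $\sigma_j^y$ be the derivative of $\chi_{E_j}(y,\cdot)$, and define
$$w_j(y,t)=\int_{(-\infty,t)}v_j(y,s)\,d\sigma_j^y(s).$$
This is a finite sum of terms $\pm v_j(y,s)$. Both $|\cdot|$ and $\operatorname{dist}(\cdot,\mathbb Z)$ are even and subadditive. So for every $t$,
$$\int|w_j(y,t)|\,dy\le C,\qquad \int\operatorname{dist}(w_j(y,t),\mathbb Z)\,dy\le\int\operatorname{dist}(v_j,\mathbb Z)\,d\mu_j .\tag{5}$$

To bound $Dw_j$, take $\varphi\in C_c^\infty(\{|t|<R\})$ with $|\varphi|\le1$, and put $\Phi(y,s)=\int_s^\infty\varphi(y,t)\,dt$. Then $|\Phi|\le2R$ and $\partial_n\Phi=-\varphi$. For $1\le i\le n$, Fubini's theorem and the definition of the curl give
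$$\int w_j\,\partial_i\varphi\,dx=\int\partial_i\Phi\,d\tau_j^n=-\int\varphi\,d\tau_j^i-\int\Phi\,d(\operatorname{curl}\tau_j)_{in}.\tag{6}$$
Although $\Phi$ need not have compact support, it is an admissible test function. Indeed, $\Phi$ and $\nabla\Phi$ are bounded and the measures are finite, so we may multiply by a cutoff $\zeta(x/L)$ and let $L\to\infty$.

From (6) we read off
$$|D_iw_j|(\{|t|<R\})\le(1+2R)\,C,\qquad D_nw_j=\tau^n_j .$$
Together with (5), this bounds $(w_j)$ in $BV_{\rm loc}(\mathbb R^n)$. A subsequence therefore converges in $L^1_{\rm loc}$ to some $w$. This function is integer valued by (5), and $D_nw=u\,D_n\chi_E$.

Test the last identity with products $\alpha(y)\beta(t)$, where $\beta$ runs through a countable dense subset of $C_c^1(\mathbb R)$. We find that, for almost every $y$, the derivative of $w(y,\cdot)$ is $u(y,\cdot)\,\sigma^y$. Thus $w(y,\cdot)$ is an integer-valued step function that jumps by $\pm u(y,s)$ at each atom $s$ of $\sigma^y$. Hence $u\in\mathbb Z$ almost everywhere with respect to $|D_n\chi_E|$.

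The same argument applies in each coordinate direction, and $\mu\le\sum_i|D_i\chi_E|$. ∎

## 4. Proof of Theorem 1

Pass to a subsequence along which $I_j$ tends to its lower limit. We have $\int W(u_j)\,d\mu_j\le\varepsilon_jI_j\to0$. It follows that
$$\int|r(u_j)|\,d\mu_j\to0\quad\text{for every bounded continuous $r$ with }r(0)=r(1)=0,\tag{7}$$
because for each $\delta>0$ there is $C_\delta$ with $|r|\le\delta+C_\delta W$.

**Step 1: the energy bounds a curl.** Put
$$h(t)=\frac1k\int_0^t\sqrt{W(s)}\,\chi_{[0,1]}(s)\,ds,\qquad v_j=h(u_j),\qquad \tau_j=v_jD\chi_{E_j}.$$
Then $0\le h\le1$, $h(0)=0$ and $h(1)=1$. The derivative $h'$ is bounded and continuous, and $0\le h'\le\sqrt W/k$.

Apply (4) on $E_j$ to $h(f_m)$, where the $f_m$ approximate $u_j$ as in the definition of $H^{1,2}(S_j)$. We may assume that $f_m\to u_j$ $\mu_j$-almost everywhere. Then $h(f_m)\to v_j$ and $h'(f_m)\nabla_{\mu_j}f_m\to h'(u_j)\nabla_{\mu_j}u_j$ in $L^1(\mu_j)$. Therefore
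$$\operatorname{curl}\tau_j=h'(u_j)\,(\nabla_{\mu_j}u_j\wedge\nu_j)\,\mu_j,$$
and Young's inequality gives
$$2k\,|\operatorname{curl}\tau_j|(\mathbb R^n)\le\int2\sqrt{W(u_j)}\,|\nabla_{\mu_j}u_j|\,d\mu_j\le I_j .\tag{8}$$

**Step 2: the limit.** The measures $v_j\mu_j$ and $\tau_j$ are dominated by $\mu_j$, and $\mu_j\overset{*}{\rightharpoonup}\mu$. So along a subsequence,
$$v_j\mu_j\overset{*}{\rightharpoonup}u\mu,\qquad \tau_j\overset{*}{\rightharpoonup}\xi\mu,$$
with Borel functions $u:\mathbb R^n\to[0,1]$ and $\xi:\mathbb R^n\to\mathbb R^n$.

We have $|\tau_j|=v_j\mu_j$ and $|D\chi_{E_j}-\tau_j|=(1-v_j)\mu_j$. In the limit this gives
$$|\xi|\le u,\qquad|\nu-\xi|\le1-u\qquad\mu\text{-a.e.}$$
Since $|\nu|=1$, equality holds in the triangle inequality $|\nu|\le|\xi|+|\nu-\xi|$. This forces $\xi=u\nu$, that is,
$$\tau_j\overset{*}{\rightharpoonup}uD\chi_E.\tag{9}$$

The hypotheses of Lemma 2 now follow from (3), (8), (9), and (7) with $r(t)=\operatorname{dist}(h(t),\mathbb Z)$. After a change on a $\mu$-null set, $u$ takes only the values $0$ and $1$.

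**Step 3: proof of (a) and (b).** Given $\psi$ as in (a), apply (7) to
$$r(t)=\sup_x\big|\psi(x,t)-h(t)\psi(x,1)-(1-h(t))\psi(x,0)\big| .$$
This function is continuous because $x$ may be restricted to a compact set. We obtain
$$\begin{aligned}\int\psi(x,u_j)\,d\mu_j&=\int\big(v_j\psi(x,1)+(1-v_j)\psi(x,0)\big)\,d\mu_j+o(1)\\&\to\int\big(u\,\psi(x,1)+(1-u)\psi(x,0)\big)\,d\mu=\int\psi(x,u)\,d\mu .\end{aligned}$$
This proves (a).

For $q\le p$ and $R\ge T$, split the integral in (2) according to whether $|u_j|<T$. It is at most
$$T^q\mu_j(\{|x|\ge R\})+c^{-1}\varepsilon_jI_j .$$
If the $\mu_j$ are tight, this is small for all large $R$ and $j$. For each of the finitely many remaining $j$, the integral is finite and tends to $0$ as $R\to\infty$. This proves (b).

**Step 4: proof of (c) and (d).** Let $\omega$ be $\varphi$ times the coordinate $(n-2)$-form that omits $dx^i$ and $dx^l$. Then
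$$\partial A_u(\omega)=\pm\int u\,(\nu^l\partial_i\varphi-\nu^i\partial_l\varphi)\,d\mu .$$
So the components of $\partial A_u$ are, up to sign, those of $\operatorname{curl}(uD\chi_E)$. Total variation is lower semicontinuous under distributional convergence. Hence (8) and (9) give
$$2k\,\mathbf M(\partial A_u)=2k\,|\operatorname{curl}(uD\chi_E)|(\mathbb R^n)\le\liminf_jI_j .$$
Consequently
$$\partial(A_u\times[\![0,1]\!])=\partial A_u\times[\![0,1]\!]\pm A_u\times(\delta_1-\delta_0)$$
has finite mass, so $u\in BV(S)$. This proves (c).

Finally, $A_u$ is integer rectifiable, being a restriction of $S$. By (c) and boundary rectifiability it is integral. The multiplicity of $\partial A_u$ is at least $1$ on $J_u$, so $\mathcal H^{n-2}(J_u)\le\mathbf M(\partial A_u)$. This proves (d). ∎

## 5. The application to two-phase membranes

We now deduce the second result of Olbermann and Röger, [OR, Theorem 2]. As in their paper, the Li–Yau inequality rules out cancellation of area.

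Let $n=3$ and $a_1,a_2>0$. Let $a$ be a continuous function on $\mathbb R$ with values between $a_1$ and $a_2$, such that $a(1)=a_1$ and $a(0)=a_2$. Identifying oriented planes with their unit normals, the oriented varifold of $E$ is the measure $V_E=\mu\otimes\delta_{\nu(x)}$ on $\mathbb R^3\times\mathbb S^2$.

**Corollary 3.** *Let $\varepsilon_j\to0$ and $u_j\in H^{1,2}(S_j)$, and let $V_{E_j}$ have weak mean curvature $H_j\in L^2(\mu_j)$. Put $\mathcal W_j=\frac14\int a(u_j)|H_j|^2\,d\mu_j$, and assume that*
$$\sup_j\big(\mu_j(\mathbb R^3)+I_j\big)<\infty,\qquad\sup_j\mathcal W_j<8\pi\min\{a_1,a_2\}.$$
*Then along a subsequence $V_{E_j}\overset{*}{\rightharpoonup}V_E$, where $E$ has finite perimeter and $V_E$ has weak mean curvature $H\in L^2(\mu)$. The conclusions of Theorem 1 hold for some $u$, and*
$$\frac14\int a(u)|H|^2\,d\mu+2k\,\mathcal H^1(J_u)\le\liminf_j\,(\mathcal W_j+I_j).\tag{10}$$
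*If the nonempty supports of the $\mu_j$ all meet a fixed ball, which can be arranged by translations, then $(\mu_j,u_j)\to(\mu,u)$ strongly in $L^q$ for $1\le q\le p$.*

The normalization in the last sentence is missing from [OR] and cannot be dropped (Section 6). We use two classical results.

**Oriented varifolds** [Hu, Theorem 3.1]. Consider a sequence of oriented integral varifolds with uniform bounds on the mass, the total first variation, and the boundary mass of the associated currents. Then a subsequence converges to an oriented integral varifold.

**Monotonicity** [Si2], [KS, Appendix A]. Consider an integral $2$-varifold in $\mathbb R^3$ with finite weight measure $\lambda$ and weak mean curvature $H\in L^2(\lambda)$. Its density $\theta$ exists everywhere and is at least $1$ on $\operatorname{supp}\lambda$. For all $x$ and $r>0$,
$$\pi\theta(x)\le\int_{B_r(x)}\Big(\frac1{r^2}+\frac{H\cdot(z-x)}{2r^2}+\frac{|H|^2}{16}\Big)d\lambda(z)\le\int_{B_r(x)}\Big(\frac1r+\frac{|H|}4\Big)^2d\lambda.\tag{11}$$
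Letting $r\to\infty$ gives the Li–Yau inequality $4\pi\theta(x)\le\frac14\int|H|^2\,d\lambda$.

*Proof of Corollary 3.* Pass to a subsequence realizing the lower limit in (10). By hypothesis, $\frac14\int|H_j|^2\,d\mu_j\le b$ for some $b<8\pi$. Also $\partial S_j=0$. So we may assume that $\chi_{E_j}\to\chi_E$ in $L^1_{\rm loc}$, with $E$ of finite perimeter, and that
$$V_{E_j}\overset{*}{\rightharpoonup}V=(\mathcal H^2\llcorner M)\otimes(\theta_+\delta_{\eta}+\theta_-\delta_{-\eta}).$$
Here $M$ is rectifiable with unit normal $\eta$, and $\theta_\pm$ are nonnegative integers with $\theta_++\theta_-\ge1$. Let $\lambda$ be the weight of $V$.

The first variations converge, so $|\delta V(X)|\le2\sqrt b\,\|X\|_{L^2(\lambda)}$ for $X\in C_c^1(\mathbb R^3;\mathbb R^3)$. Thus $V$ has mean curvature $H$ with $\frac14\int|H|^2\,d\lambda\le b$, and
$$\int H_j\cdot X\,d\mu_j\to\int H\cdot X\,d\lambda .$$
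The Li–Yau inequality gives $\theta_++\theta_-=1$ almost everywhere on $M$. Since
$$D\chi_E=\lim_j\nu_j\mu_j=(\theta_+-\theta_-)\,\eta\,\mathcal H^2\llcorner M,$$
we conclude that $\lambda=\mu$ and $V=V_E$. So (3) holds and Theorem 1 applies.

For $X\in C^1_c(\mathbb R^3;\mathbb R^3)$ we have $a(u_j)|H_j|^2\ge2H_j\cdot X-|X|^2/a(u_j)$. By Theorem 1(a),
$$\liminf_j4\mathcal W_j\ge\int\Big(2H\cdot X-\frac{|X|^2}{a(u)}\Big)d\mu .$$
Letting $X\to a(u)H$ in $L^2(\mu)$ gives $\liminf_j\mathcal W_j\ge\frac14\int a(u)|H|^2\,d\mu$. Adding Theorem 1(d) proves (10).

It remains to prove the last assertion. Each $\operatorname{supp}\mu_j$ is connected. Otherwise it would split into two disjoint nonempty closed sets, each carrying an integral varifold with mean curvature $H_j$. By the Li–Yau inequality each would contribute at least $4\pi$ to $\frac14\int|H_j|^2\,d\mu_j$, contradicting $b<8\pi$.

By (11) with $r=1$, any family of disjoint unit balls centred on $\operatorname{supp}\mu_j$ has at most $N$ members, with $N$ independent of $j$. So the support is covered by $N$ balls of radius $2$. Being connected, it has diameter at most $4N$. Under the stated normalization all supports therefore lie in one ball, and Theorem 1(b) applies. ∎

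## 6. Two necessary corrections to the wording of [OR]

**The jump set is not the closed support.** Let $n\ge3$ and $W(t)=t^2(1-t)^2$. Let $B$ be the open unit ball of $\mathbb R^{n-1}$. Choose $F=\bigcup_iB_{r_i}(y_i)\subset B$ with centres dense in $B$ and radii so small that $|F|<|B|$ and $\sum_ir_i^{n-2}<\infty$. Then $F$ has finite perimeter $P(F)$.

Regard $F$ as a subset of the bottom face of $E_\varepsilon=E=(-2,2)^{n-1}\times(0,1)$. For $\varepsilon<1$, let $u_\varepsilon$ be the standard mollification of $\chi_F$ at scale $\varepsilon$ on that face, and $0$ on the other faces. Then
$$|\nabla_\mu u_\varepsilon|\le\frac C\varepsilon,\qquad\int|\nabla_\mu u_\varepsilon|\,d\mu\le P(F),\qquad\int W(u_\varepsilon)\,d\mu\le\int|u_\varepsilon-\chi_F|\,d\mu\le\varepsilon P(F).$$
So the energies are bounded, and the limit is $u=\chi_F$.

However, every ball around a density point of $B\setminus F$ meets both $F$ and its complement in positive measure. All these points lie in the closed support of $\partial A_u$. That support therefore has positive $\mathcal H^{n-1}$-measure and infinite $\mathcal H^{n-2}$-measure.

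The proof in [OR] uses $J_u$ only by identifying $\mathcal H^{n-2}(J_u)$ with $\mathbf M(\partial A_u)$. The inequality it actually establishes is the one in Theorem 1(c).

**Membranes can escape to infinity.** Take $E_j=B_1(je_1)\subset\mathbb R^3$, $u_j\equiv1$ and $a_1=a_2=1$. Then $I_j=0$ and $\mathcal W_j=\mu_j(\mathbb R^3)=4\pi$, but (2) fails along every subsequence. So the global $L^q$ convergence in [OR, Theorem 2] needs a normalization such as the one in Corollary 3. All other conclusions hold without it.
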